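\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title[The Error Term in Manin's Conjecture]{The Error Term in Manin's Conjecture for a Singular Sextic Del Pezzo Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45; 11M41, 11L07, 14G05}

\begin{document}

\begin{abstract}
For the split sextic del Pezzo surface with an $\mathbf{A}_2$ singularity, we show that the error term in Manin's conjecture is $O(B^{11/13+\ve})$ and $\Omega(B^{4/5})$, and that on the Riemann hypothesis $4/5$ is the exact exponent in mean square. We also prove unconditionally that the height zeta function is meromorphic on $\re(s)>2/3$ and has the line $\re(s)=2/3$ as a natural boundary.
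\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the finer distribution of the rational points on the surface $S\subset\mathbb{P}^6$ with equations
\begin{align*}
x_3^2+x_0x_5+x_1x_6&=x_2x_3-x_0x_6=x_1x_2+x_0x_3+x_0x_4=0,\\
x_3x_5+x_4x_5+x_6^2&=x_2x_5-x_4x_6=x_1x_5-x_3x_6=0,\\
x_4^2+x_0x_5+x_2x_6&=x_3x_4-x_0x_5=x_1x_4-x_0x_6=0.
\end{align*}
It is a split del Pezzo surface of degree $6$ whose only singularity has type $\mathbf{A}_2$. The complement of its two lines is $U=S\setminus\{x_5=0\}$. Let $H$ be the usual height on $\mathbb{P}^6(\Q)$ and put
$$N_{U,H}(B)=\#\{x\in U(\Q):H(x)\le B\}.$$
Since $S$ is an equivariant compactification of $\mathbb{G}_a^2$, Manin's conjecture \cite{FMT89} holds for it by work of Chambert-Loir and Tschinkel \cite{CT02}. Loughran \cite{Lou10} proved the more precise statement that
\begin{equation}\label{def:R}
N_{U,H}(B)=c_{\widetilde S,H}BP(\log B)+R(B)
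\end{equation}
with $R(B)\ll B^{7/8+\ve}$, where $c_{\widetilde S,H}$ is Peyre's constant \cite{Pey95} and $P$ is a monic cubic polynomial. We know of no later improvement. Our first result lowers the exponent.

\begin{thm}\label{thm:asym}
For every $\ve>0$ we have
$$N_{U,H}(B)=c_{\widetilde S,H}BP(\log B)+O_\ve(B^{11/13+\ve}).$$
\end{thm}

The question of the true size of such error terms has been considered by Swinnerton-Dyer; see \cite[Sec.~2]{Bro07}. To address it for $S$, let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of the Riemann zeta function.

\begin{thm}\label{thm:mean}
Let $\theta=\max\{4/5,(4+\Theta)/6\}$. Then for every $\ve>0$,
$$\frac1X\int_1^XR(B)^2\dd B\ll_\ve X^{2\theta+\ve},\qquad
\limsup_{X\to\infty}\frac1{X^{13/5}}\int_1^XR(B)^2\dd B>0.$$
In particular $R(B)=\Omega(B^{4/5})$ unconditionally.
\end{thm}

So the exponent in mean square is exactly $4/5$ if $\Theta\le4/5$, and in particular under the Riemann hypothesis. In any case $\theta\le5/6$. The bound $\Theta\le7/8$ of the recent preprint \cite{OAI26}, slightly refined in \cite{Liu26}, gives $\theta\le13/16$; our proofs do not depend on it. We expect that $R(B)\ll B^{4/5+\ve}$ for all $B$, but we have not proved this, even on the Riemann hypothesis. It is a problem of the same kind as the Piltz divisor problem with three factors.

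Our last theorem determines the largest half-plane in which the height zeta function
$$Z_{U,H}(s)=\sum_{x\in U(\Q)}H(x)^{-s}$$
is meromorphic. Let $h$ be the real height function defined in \eqref{def:h} below, let $W_p(z)=1+z+2pz^2+p^2z^3+p^2z^4$, and for $\re(s)>1$ put
\begin{equation}\label{def:ID}
I(s)=\int_{\R^2}\frac{\mathrm{d}x\dd y}{h(x,y)^s},\qquad
D(s)=\frac{\zeta(4s-3)\zeta(3s-2)}{\zeta(s)\zeta(2s-1)}\prod_pW_p(p^{-s}).
\end{equation}

\begin{thm}\label{thm:HZF}
The functions $I(s)$, $D(s)$ and $Z_{U,H}(s)$ continue meromorphically to $\re(s)>2/3$. There we have
\begin{equation}\label{decomp}
Z_{U,H}(s)=I(s)D(s)+\frac{\zeta(2s-1)}{\zeta(4s-2)}K_1(s)+K_2(s)
\end{equation}
with $K_1$ and $K_2$ holomorphic. The only pole with $\re(s)>(4+\Theta)/6$ is $s=1$. Every point of the line $\re(s)=2/3$ is a limit of poles of $Z_{U,H}(s)$, so this line is a natural boundary.
\end{thm}

The continuation in \cite{Lou10} reaches $\re(s)>5/6$, and it is suggested there that $\re(s)=3/4$ is a natural boundary under the Riemann hypothesis. Theorem~\ref{thm:HZF} shows that it is not. Note also that on the Riemann hypothesis $s=1$ is the only pole with $\re(s)>3/4$, so the oscillations in Theorem~\ref{thm:mean} are not caused by poles. The closest earlier result of this type is due to la Bret\`eche and Swinnerton-Dyer \cite{BSD07}, who found the natural boundary for the toric cubic surface $x_0^3=x_1x_2x_3$ and gave a conditional explicit formula for its counting function.

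We count points along a pencil of conics, using local heights in place of the universal torsor. This leads to \eqref{decomp}. The term $I(s)D(s)$ is the main term of \cite{Lou10}, and is the contribution of the trivial character in the language of \cite{CT02}. We continue $D(s)$ by the method of Estermann \cite{Est28}, and use an arithmetic argument to show that enough of the resulting poles survive. The size of $R(B)$ is governed by the divisor problem attached to
$$E_1(s)=\zeta(4s-3)\zeta(3s-2)^2\zeta(2s-1).$$
The exponent $7/8$ is the point at which the first factor reaches its critical line. We pass it by combining the functional equation with the spacing theorems of Fouvry and Iwaniec \cite{FI89} and of Robert and Sargos \cite{RS06}. The proof of Theorem~\ref{thm:mean} is modelled on the classical treatment of the Piltz problem in \cite[Ch.~XII]{Tit86}.

\textbf{Notation}: We write $s=\sigma+it$, and $n\sim L$ means $L\le n<2L$. Implied constants may depend on the small positive number $\ve$, whose value may change from line to line unless we fix it. A quantity is \emph{negligible} if it is $O_C(T^{-C})$ for every $C>0$.

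\section{Preliminary Steps}

\subsection{The Local Heights}
Write $x'=x+y^2$. By \cite[Lemma 2.1]{Lou10}, the map
$$(x,y)\mapsto(-xx':xy:-x'y:x:-x':1:y)$$
is an isomorphism $\mathbb{A}^2\to U$. Hence $H=\prod_vh_v$, where $v$ runs over the places of $\Q$ and
\begin{equation}\label{def:h}
h_v(x,y)=\max\{|xx'|_v,|xy|_v,|x'y|_v,|x|_v,|x'|_v,1,|y|_v\}.
\end{equation}
We put $h=h_\infty$, and give $\Z_p$ volume $1$.

\begin{lem}\label{lem:padic}
Let $y\in\Q_p$ and $\max\{1,|y|_p\}=p^k$. Put $X_{k-1}=\emptyset$ and
$$X_j=\{x\in\Q_p:\min\{|x|_p,|x'|_p\}\le p^j\}\qquad(j\ge k).$$
Then $X_j$ consists of two disjoint balls of volume $p^j$ if $k\le j<2k$, and of one such ball if $j\ge2k$. On $X_j\setminus X_{j-1}$ we have $h_p(x,y)=p^{j+\max\{j,2k\}}$.
\end{lem}
\begin{proof}
If $k=0$ then $h_p=\max\{1,|x|_p\}^2$ and the claim is clear. Otherwise $|x-x'|_p=p^{2k}$, which gives the description of $X_j$. If $m$ is the smaller of $|x|_p,|x'|_p$, then the larger is $\max\{m,p^{2k}\}$. So $h_p=\max\{m,p^{2k}\}\max\{m,p^k\}$.
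\end{proof}

It follows that $\nu_{p,k}=\int_{\Q_p}h_p(x,y)^{-s}\dd x$ depends on $y$ only through $k$. For $\sigma>1/2$ and $z=p^{-s}$ we find that $\nu_{p,0}=(1-z^2)/(1-pz^2)$ and, for $k\ge1$,
\begin{equation}\label{nu}
\begin{split}
\nu_{p,k}={}&2p^kz^{3k}+2\Big(1-\frac1p\Big)\sum_{k<j<2k}p^jz^{2k+j}\\
&+\Big(1-\frac2p\Big)p^{2k}z^{4k}+\Big(1-\frac1p\Big)\sum_{j>2k}p^jz^{2j}.
\end{split}
\end{equation}
The polynomials $f_{p,k}=(1-pz^2)\nu_{p,k}$ therefore satisfy
\begin{gather}
f_{p,0}=1-z^2,\qquad f_{p,1}=2pz^3+(p^2-2p)z^4-2p^2z^5+p^2z^6,\label{f01}\\
|f_{p,k}|\le(4k+3)\max\{p^{2-4\sigma},p^{1-3\sigma}\}^k.\label{fbound}
\end{gather}

At the real place we define
$$\ell(u,y)=\vol\{x\in\R:h(x,y)\le u\},\qquad g(s,y)=\int_\R h(x,y)^{-s}\dd x,$$
so that $g(s,y)=s\int_1^\infty\ell(u,y)u^{-s-1}\dd u$ for $\sigma>1/2$.

\begin{lem}\label{lem:real}
\begin{enumerate}
\item[(a)] The set $\{x:h(x,y)\le u\}$ is a union of $O(1)$ intervals, and is empty unless $u\ge1$ and $|y|^3\le2u$. The total variation of $y\mapsto\ell(u,y)$ is $O(u^{1/2})$.
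\item[(b)] For $y\ge2$ and $j=0,1,2$ we have $\partial_y^jg(s,y)\ll y^{2-4\sigma-j}$, locally uniformly in the strip $1/2<\sigma<1$.
\item[(c)] $I(s)$ converges absolutely for $\sigma>3/4$ and continues meromorphically to $\sigma>1/2$.
\item[(d)] As $t\to\infty$, $I(s)$ tends to a positive constant, uniformly for $4/5\le\sigma\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion of (a) is clear, as $y^3=x'y-xy$. The function $\ell$ is semi-algebraic. By cell decomposition \cite[Ch.~3]{vdD98}, the $y$-axis splits into $O(1)$ points and intervals on which $\ell(u,\cdot)$ is monotonic, uniformly in $u$. Completing the square in $|xx'|\le u$ gives $\ell\le2\sqrt{2u}$, and (a) follows.

The function $h$ is even in $y$ and invariant under $x\mapsto-y^2-x$. For $y\ge2$ and $x\ge-y^2/2$ it equals $(x+y^2)\max\{|x|,y\}$. So for $y\ge2$ and $1/2<\sigma<1$ we have
$$g(s,y)=2y^{2-4s}\int_{-1/2}^\infty\frac{\mathrm{d}v}{(1+v)^s|v|^s}-2y^{1-3s}\int_{-1}^1\frac{|v|^{-s}-1}{(1+v/y)^s}\dd v.$$
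This gives (b). It also shows that $g(s,y)=C_1(s)y^{2-4s}+C_2(s)y^{1-3s}+O(y^{-3\sigma})$ with $C_1,C_2$ holomorphic in the strip. Since $h\asymp1+x^2$ for $|y|\le2$, and $h\ge1$ everywhere, we obtain (c).

Finally, the set where $h=1$ has positive area. On the set where $h>1$, the function $h$ is piecewise a non-constant polynomial, so it pushes Lebesgue measure forward to an absolutely continuous measure. Now (d) follows from the Riemann--Lebesgue lemma, which holds uniformly on compact subsets of $L^1$.
\end{proof}

\subsection{Some Estimates for the Zeta Function}
For $t\ge1$ and bounded $\sigma$, the functional equation gives
\begin{equation}\label{FE}
|E_1(s)|\asymp t^{17/2-10\sigma}|\zeta(4-4s)\zeta(3-3s)^2\zeta(2s-1)|.
\end{equation}

\begin{lem}\label{lem:zeta}
Let $T\ge1$.
\begin{enumerate}
\item[(a)] We have $\zeta(s)\ll t^{11/90+\ve}$ for $\sigma\ge3/5$ and $t\ge1$.
\item[(b)] Uniformly for $\sigma\ge11/20$, both $\int_T^{2T}|\zeta(s)|^2\dd t$ and $\int_T^{2T}\log|\zeta(s)|\dd t$ are $O(T)$.
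\item[(c)] We have $\int_T^{2T}|E_1(4/5+it)|^2\dd t\ll T^{2+\ve}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by convexity from the classical exponents $1/6$ at $\sigma=1/2$ and $1/14$ at $\sigma=5/7$ \cite[Ch.~V]{Tit86}. The first bound in (b) is standard \cite[Sec.~7.2]{Tit86}, and by Jensen's inequality it bounds the second integral from above. By Littlewood's lemma \cite[Sec.~9.9, 9.15]{Tit86}, that integral is a non-negative sum over zeros plus $O(\log2T)$, which bounds it from below.

By \eqref{FE} and H\"older's inequality with exponents $10$, $5/3$, $10/3$, part (c) follows from
$$\int_T^{2T}|\zeta(\tfrac35+it)|^{20/3}\dd t\ll T^{1+\ve},\qquad\int_T^{2T}|\zeta(\tfrac45+it)|^{20}\dd t\ll T^{1+\ve}.$$
The first is a case of \cite[Theorem 8.4]{Ivi85}, by which the moment of order $4/(3-4\sigma)$ is $O(T^{1+\ve})$ for $1/2<\sigma\le5/8$.

For the second, by \cite[Theorem 4.11]{Tit86} we may replace $\zeta$ by a sum $A(t)=\sum n^{-4/5-it}$ over a subinterval of $[N,2N)$, where $N\le T$. Suppose that $|A|\ge V\ge1$ at $J$ points of $[T,2T]$ spaced at least $1$ apart. It suffices to show that $JV^{20}\ll T^{1+\ve}$. If $J\ge1$, the trivial bound and the exponent pair $(1/14,11/14)$ give
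$$V\ll N^{1/5},\qquad V^{14}\ll TN^{-6/5}.$$
Huxley's theorem \cite{Hux72} states that $|\sum_{n\le M}a_nn^{-it}|\ge W$ holds for at most $O((MT)^\ve(GMW^{-2}+TG^3MW^{-6}))$ such points, where $G=\sum|a_n|^2$. Apply it to $A^2$, with $M=4N^2$, $W=V^2$ and $G\ll N^{-6/5+\ve}$. We get
$$JV^{20}\ll T^\ve\big(N^{4/5}V^2V^{14}+TN^{-8/5}V^8\big)\ll T^{1+\ve}.\qedhere$$
\end{proof}

\subsection{Exponential Sums}
Call a smooth function on $[1/2,2]$ \emph{tame} if its $j$th derivative is $O_j(1)$ for each $j\ge0$, uniformly in all parameters that have not been fixed. A \emph{weight} is a smooth function on $\R$ which is supported in $[1/2,2]$ and tame there. We use the approximate functional equation with its variables separated.

\begin{lem}\label{lem:AFE}
Fix $\kappa\in(0,1)$, $k\ge1$ and $\ve>0$, and let $T\ge2$. Up to a negligible error, the function $\zeta(\kappa+ikt)$ on $[T/2,2T]$ is an integral, against a complex measure of total mass $O(T^\ve)$ independent of $t$, of functions of the forms
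\begin{align}
&\Omega(t/T)N^{1/2-\kappa}L^{-1/2}\sum_{n\sim L}a_nn^{-ikt},&&N=L,\label{direct}\\
&\Omega(t/T)N^{1/2-\kappa}L^{-1/2}\sum_{n\sim L}a_n\Big(\frac{2\pi en}{kt}\Big)^{ikt},&&N=T/L.\label{dual}
\end{align}
Here $\Omega$ is tame, $1\le L\le T^{1/2+\ve}$, and the $a_n$ are independent of $t$ with $|a_n|\le1$.
\end{lem}
\begin{proof}
Put $z=\kappa+ikt$ and $\chi(z)=\zeta(z)/\zeta(1-z)$. By \cite[Theorem 5.3]{IK04}, $\zeta(z)$ differs negligibly from $\sum n^{-z}V_z(n)+\chi(z)\sum n^{z-1}V_{1-z}(n)$, where
$$V_z(n)=\frac1{2\pi i}\int_{(3)}\frac{\Gamma((z+u)/2)}{\Gamma(z/2)}(\sqrt\pi n)^{-u}e^{u^2}\frac{\mathrm{d}u}u.$$
Moving the contour to the right shows that the terms $n>T^{1/2+\ve}$ are negligible. In the others we move it to $\re(u)=\ve$, truncate it at $|\im(u)|=\log T$ with negligible error, and split the sum dyadically. By Stirling's formula, $T^{-\ve/2}e^{u^2/2}$ times the gamma quotient is a tame function of $t/T$, uniformly in $u$, and the same holds with $1-z$ in place of $z$. The function $T^{\kappa-1/2}(kt/2\pi e)^{ikt}\chi(z)$ is tame too. The remaining factor $T^{\ve/2}e^{u^2/2}\dd u/u$ and the dyadic sum supply the measure.
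\end{proof}

We also need the method of stationary phase \cite[Theorems 7.7.1, 7.7.5]{Hor90}. For fixed $r>0$ and any weight $\Omega$, it gives
\begin{equation}\label{phase}
\int\Omega(t/T)\Big(\frac{eTy}t\Big)^{irt}\dd t=T^{1/2}e^{irTy}\Omega^*(y)+O_C(T^{-C})\qquad(y>0),
\end{equation}
where $\Omega^*$ is a weight, which may depend on $C$. Indeed, after the substitution $t=Tyv$ the phase is $rTyv\log(e/v)$, whose only critical point $v=1$ is non-degenerate.

The next lemma is a four-variable variant of \cite[Theorem 1]{RS06}.

\begin{lem}\label{lem:quad}
Fix $\ve>0$ and non-zero reals $\theta_1,\dots,\theta_4$ with $\theta_2\ne1$. Let $\lambda\asymp T$ and $L_j\ge1$, and suppose that $L_2$, $L_3$ and $L_1L_4$ are at most $T^{1/2+\ve}$. If $|a_{j,n}|\le1$, then
$$\sum_{n_j\sim L_j}a_{1,n_1}\cdots a_{4,n_4}\exp\Big(i\lambda\prod_{j=1}^4(n_j/L_j)^{\theta_j}\Big)\ll T^{1/4+O(\ve)}L_2^{1/2}(L_1L_3L_4)^{3/4}.$$
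\end{lem}
\begin{proof}
For finitely many reals $\xi_j$ and $|a_j|\le1$, the Fej\'er kernel gives
\begin{equation}\label{fejer}
\frac1T\int_{-T}^T\Big|\sum_ja_je^{it\xi_j}\Big|^2\dd t\ll\#\Big\{j,j':|\xi_j-\xi_{j'}|\le\frac1T\Big\}\ll\frac1T\int_{-T}^T\Big|\sum_je^{it\xi_j}\Big|^2\dd t.
\end{equation}
We use two spacing results. By \cite[Theorem 2]{RS06}, for $\alpha\ne0,1$ the inequality $|n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha|\le\delta L^\alpha$ has $O(L^\ve(L^2+\delta L^4))$ solutions with $n_j\sim L$. By \cite[Lemma 1]{FI89}, for $\alpha\beta\ne0$ the inequality $|(m/m')^\alpha-(n/n')^\beta|<\delta$ has $O(MN\log(2MN)+\delta M^2N^2)$ solutions with $m,m'\sim M$ and $n,n'\sim N$.

Let $A(t)=\sum_{n\sim L_2}a_{2,n}\exp(it(n/L_2)^{\theta_2})$. For integers $0\le m\ll T$, let $A_m$ be the maximum of $|A|$ on $[m,m+1]$. Let $v_m$ count the $(n_1,n_3,n_4)$ for which $\lambda\prod_{j\ne2}(n_j/L_j)^{\theta_j}\in[m,m+1)$. The modulus of our sum is at most
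$$\sum v_mA_m\le\Big(\sum v_m\Big)^{1/2}\Big(\sum v_m^2\Big)^{1/4}\Big(\sum A_m^4\Big)^{1/4},$$
and $\sum v_m\ll L_1L_3L_4$. We have $A_m^4\ll\int_m^{m+1}(|A|^4+|A'|^4)$, and $A'$ is a sum of the same shape as $A$. So \eqref{fejer} and the first spacing result give $\sum A_m^4\ll T^{1+O(\ve)}L_2^2$.

Next put $P_j(t)=\sum_{n\sim L_j}n^{i\theta_jt}$. Taking logarithms and using \eqref{fejer},
$$\sum v_m^2\ll\frac1T\int_{-T}^T|P_1P_3P_4|^2\le\Big(\frac1T\int_{-T}^T|P_1^2P_4^2|^2\Big)^{1/2}\Big(\frac1T\int_{-T}^T|P_3^2|^2\Big)^{1/2}.$$
Each $P_j^2$ is made up of two dyadic sums of length $\asymp L_j^2$ with coefficients $O(T^\ve)$. By \eqref{fejer} and the second spacing result (with $N=1$ in the case of $P_3$), the two means are $O(T^{O(\ve)}(L_1L_4)^2)$ and $O(T^{O(\ve)}L_3^2)$. Hence $\sum v_m^2\ll T^{O(\ve)}L_1L_3L_4$, and the lemma follows.
\end{proof}

\section{The Proof}

\subsection{Sum over $x$}
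Write $y=a/q$ in lowest terms with $q\ge1$. By Lemma~\ref{lem:padic}, the density
$$\delta_q(n)=\prod_p\vol\{x\in\Q_p:h_p(x,a/q)=p^{v_p(n)}\}$$
does not depend on $a$. For $\sigma>1$ we have
$$\sum_{n\ge1}\frac{\delta_q(n)}{n^s}=\zeta(2s-1)f_q(s),\qquad\text{where }f_q(s)=\prod_pf_{p,v_p(q)}.$$
The following lemma plays the part of the first summation in \cite[Sec.~3.3]{Lou10}.

\begin{lem}\label{lem:x}
We have
$$N_{U,H}(B)=\sum_{q,n\ge1}\delta_q(n)\sum_{(a,q)=1}\ell(B/n,a/q)+O(B^{2/3+\ve}).$$
\end{lem}
\begin{proof}
Fix $a,q,n$ and consider the set of $x\in\Q$ with $\prod_ph_p(x,a/q)=n$. By Lemma~\ref{lem:padic} it is empty, and $\delta_q(n)=0$, unless $n=q^3md^2$ for some $m\mid q$ and $d\ge1$. In that case the condition at $p\nmid n$ is $x\in\Z_p$. For $p\mid n$ the indicator function of the condition is a signed sum of at most four indicator functions of balls.

By the Chinese remainder theorem, a choice of one ball for each $p$ cuts out an arithmetic progression in $\Q$ whose density is the product of their volumes. By Lemma~\ref{lem:real}(a), the number of our $x$ with $h(x,a/q)\le B/n$ is therefore $\delta_q(n)\ell(B/n,a/q)+O(n^\ve)$. Only $n\le B$ and $|a|\le q(2B/n)^{1/3}$ occur. So the total error is
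$$\ll B^\ve\sum_{\substack{q^3md^2\le B\\m\mid q}}q\Big(\frac B{q^3md^2}\Big)^{1/3}\ll B^{1/3+\ve}\sum_{q^3d^2\le B}d^{-2/3}\ll B^{2/3+\ve}.\qedhere$$
\end{proof}

Since $Z_{U,H}(s)=s\int_1^\infty N_{U,H}(u)u^{-s-1}\dd u$, we deduce for $\sigma>1$ that
\begin{equation}\label{Z:x}
Z_{U,H}(s)=\zeta(2s-1)\sum_{q\ge1}f_q(s)\sum_{(a,q)=1}g(s,a/q)+K_2(s),
\end{equation}
where $K_2(s)/s$ is the Mellin transform of the error term in Lemma~\ref{lem:x}. In particular $K_2$ is holomorphic on $\sigma>2/3$.

\subsection{Sum over $y$}
For $\sigma>3/4$ and $d\ge1$, let
$$r_d(s)=\sum_{a\in\Z}g(s,a/d)-dI(s).$$

\begin{lem}\label{lem:r}
The function $r_d$ continues holomorphically to $\sigma>1/2$, and $r_d(s)\ll1/d$ locally uniformly in $1/2<\sigma<1$. For $\sigma\ge3/4+\ve$ we have
$$r_d(s)\ll\min\{d,|s|\},\qquad\int_\R|r_d(s)/s|^2\dd t\ll1.$$
\end{lem}
\begin{proof}
We have $r_d(s)=s\int_1^\infty\rho_d(u)u^{-s-1}\dd u$, where
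$$\rho_d(u)=\sum_{a\in\Z}\ell(u,a/d)-d\int_\R\ell(u,y)\dd y\ll u^{1/2}$$
by Lemma~\ref{lem:real}(a). This gives the continuation and the bound $O(|s|)$, and Plancherel's theorem gives the mean square bound. With $\sigma_0=3/4+\ve$ we also have $|r_d(s)|\le2dI(\sigma_0)+r_d(\sigma_0)\ll d$.

Now let $\psi(y)=y-\lfloor y\rfloor-1/2$. We apply Euler--Maclaurin summation separately to $|y|\le2$ and $|y|\ge2$, counting the end points with weight $1/2$. For $3/4<\sigma<1$ this gives
$$r_d(s)=\int_\R\int_{-2}^2\psi(dy)\,\partial_y\big(h(x,y)^{-s}\big)\dd y\dd x+2\int_2^\infty\psi(dy)\,\partial_yg(s,y)\dd y.$$
For fixed $x$, the function $h(x,\cdot)$ on $[-2,2]$ is continuous and has $O(1)$ polynomial pieces, on which $h\asymp1+x^2$ and $\partial_yh,\partial_y^2h\ll1+|x|$. So $\partial_y(h^{-s})$ has supremum and total variation $O((1+x^2)^{-\sigma})$ there, locally uniformly in $s$. Together with Lemma~\ref{lem:real}(b), this shows that the identity persists for $1/2<\sigma<1$. As $\psi(dy)$ has a primitive which is $O(1/d)$, an integration by parts gives $r_d(s)\ll1/d$.
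\end{proof}

By M\"obius inversion, the inner sum in \eqref{Z:x} equals
$$\phi(q)I(s)+\sum_{d\mid q}\mu(q/d)r_d(s).$$
The resulting series converge absolutely for $\sigma>1$, by \eqref{fbound} and Lemma~\ref{lem:r}. We treat the two terms in turn.

The coefficient of $I(s)$ is $\prod_pD_p$, where $D_p=\sum_{k\ge0}\phi(p^k)\nu_{p,k}$. Put
$$\alpha=p^3z^4=p^{3-4s},\qquad b=pz^2=p^{1-2s},\qquad c=p^2z^3=p^{2-3s}.$$
We sum the geometric series coming from \eqref{nu}, noting that $p^{k+j}z^{2k+j}=\alpha^{j-k}c^{2k-j}$. The result is
$$D_p=1+\Big(1-\frac1p\Big)\bigg(\frac{(1-2/p)\alpha}{1-\alpha}+\frac{1-\alpha/p}{1-\alpha}\Big(\frac b{1-b}+\frac{2c}{1-c}\Big)\bigg),$$
which is the Euler factor found in \cite[Sec.~3.7]{Lou10}. Since $\alpha/p=b^2$, it simplifies to
\begin{equation}\label{Dp}
\frac{(1-\alpha)(1-c)}{1-b}D_p=1+2b+c-\frac{b+2c+bc}p=(1-z)W_p(z).
\end{equation}
Thus $\prod_pD_p=D(s)$. This proves \eqref{decomp} for $\sigma>1$, with $K_1(s)=\sum_{d\ge1}r_d(s)\Phi_d(s)$ and
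$$\Phi_d(s)=\zeta(4s-2)\sum_{l\ge1}\mu(l)f_{dl}(s)=\prod_p\frac{f_{p,v_p(d)}-f_{p,v_p(d)+1}}{1-p^{2-4s}}.$$
From now on we write $Z_2(s)=Z_{U,H}(s)-I(s)D(s)$.

\begin{lem}\label{lem:K}
The function $K_1$ is holomorphic on $\sigma>2/3$. For $\sigma\ge3/4+\ve$ and $j=1,2$ we have $K_j(s)\ll|s|$ and $\int_\R|K_j(s)/s|^2\dd t\ll1$. Moreover
$$\int_{|t|\ge1}|Z_2(s)/s|^2\dd t\ll1\qquad\text{uniformly for }\sigma\ge4/5.$$
\end{lem}
\begin{proof}
Fix $\sigma_0\in(2/3,1]$ and let $\sigma\ge\sigma_0$. By \eqref{f01}, the factors of $\Phi_d$ with $p\nmid d$ are $1+O(p^{1-3\sigma_0})$. So $\Phi_d$ is holomorphic, and \eqref{fbound} gives $\Phi_d(s)\ll d^{2-4\sigma_0+\ve}$. The claims about $K_1$ now follow from Lemma~\ref{lem:r} and Minkowski's inequality. Those about $K_2$ follow from Lemma~\ref{lem:x} and Plancherel's theorem.

For the last claim take $\sigma_0=4/5$, so that $\Phi_d(s)\ll d^{-6/5+\ve}$, and consider $T\le t\le2T$. For $d\le Q$ we use $r_d(s)\ll d$ and Lemma~\ref{lem:zeta}(b). For $d>Q$ we use the mean square bound for $r_d(s)/s$ and Lemma~\ref{lem:zeta}(a). We obtain
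$$\Big(\int_T^{2T}\Big|\frac{\zeta(2s-1)K_1(s)}s\Big|^2\dd t\Big)^{1/2}\ll(QT)^\ve\big(T^{-1/2}Q^{4/5}+T^{11/90}Q^{-1/5}\big).$$
With $Q=T^{28/45}$ this is $O(T^{-1/450+\ve})$. Since $1/\zeta(4s-2)$ is bounded, it only remains to sum over dyadic $T$.
\end{proof}

\subsection{The Height Zeta Function}
We now prove Theorem~\ref{thm:HZF}. Put $w=s-2/3$, and define integers $m_k$ by
$$\sum_{k\ge0}m_kc^k=-\frac2{(1+c)^2}-\frac1{1+c^2}.$$

\begin{lem}\label{lem:euler}
Let $\eta>0$ and let $K\ge1/\eta$ be an integer. Then
$$D(s)=\frac{E_1(s)G_K(s)}{\zeta(6s-4)}\prod_{k=1}^K\zeta\big(\tfrac13+(3k+2)w\big)^{2(-1)^k}\prod_{k=0}^K\zeta\big(\tfrac23+(3k+4)w\big)^{m_k}.$$
Here $G_K$ is an Euler product. On $\sigma\ge2/3+\eta$ its factor at $p$ is $1+O_{\eta,K}(p^{-1-\eta})$, and equals $W_p(p^{-s})$ times a holomorphic function of modulus $\asymp_{\eta,K}1$. Furthermore, the Dirichlet series of $D(s)/E_1(s)$ converges absolutely for $\sigma>5/6$.
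\end{lem}
\begin{proof}
We have $bc^k=p^{-1/3-(3k+2)w}$ and $b^2c^k=p^{-2/3-(3k+4)w}$. So by \eqref{Dp} the factor of $G_K$ at $p$ is
$$\frac{(1-z)W_p(z)}{1+c}\prod_{k=0}^K(1-bc^k)^{2(-1)^k}(1-b^2c^k)^{m_k}.$$
In our half-plane $|b|\le p^{-1/3-2\eta}$ and $|c|\le p^{-3\eta}$. Hence for large $p$, with errors $O(p^{-1-\eta})$, the logarithms of the quotient and of the product are
$$\frac{2b}{1+c}-\frac{2b^2}{(1+c)^2}\qquad\text{and}\qquad-\frac{2b}{1+c}-\frac{b^2}{1+c^2}-b^2\sum_{k\ge0}m_kc^k.$$
These cancel, which proves the assertions on $G_K$.

By \eqref{Dp} again, the Euler factor of $D/E_1$ is a fixed polynomial in $b$, $c$ and $1/p$ with constant term $1$ and no linear terms. Each of these three quantities is $O(p^{-1/2-\ve})$ when $\sigma\ge5/6+\ve$. This gives the last claim.
\end{proof}

Lemmas \ref{lem:real}(c), \ref{lem:K} and \ref{lem:euler} continue \eqref{decomp} to $\sigma>2/3$. For $\sigma>3/4$, the arguments in the two products in Lemma~\ref{lem:euler} all have real part greater than $1$, with the possible exception of $5s-3$. Since $(4+\Theta)/6\ge\max\{3/4,(3+\Theta)/5\}$, the only pole with $\sigma>(4+\Theta)/6$ is $s=1$. The next lemma completes the proof of Theorem~\ref{thm:HZF}, because the set of poles is stable under complex conjugation.

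\begin{lem}\label{lem:poles}
Let $0<t_1<t_2$. Then $D(s)$ and $Z_{U,H}(s)$ have poles with $t_1\le t\le t_2$ and with $\sigma>2/3$ arbitrarily close to $2/3$.
\end{lem}
\begin{proof}
Let $X$ be large. Consider the pairs $(l,\rho)$, where $l\equiv2\pmod3$ is a prime in $(X,2X]$ and $\rho=1/2+i\gamma$ is a zero of $\zeta$ with $lt_1\le\gamma\le lt_2$. By Hardy and Littlewood \cite{HL21} there are $\gg X$ such zeros for each $l$, and each has multiplicity $O(\log X)$. So there are $\gg X^2/(\log X)^2$ distinct pairs. They give distinct points
$$s_0=\frac23+\frac{\rho-1/3}l=\frac23+\frac1{6l}+\frac{i\gamma}l.$$
Apply Lemma~\ref{lem:euler} with $\eta<1/(12X)$. As $l=3k+2$ with $k$ odd, one of the factors is $\zeta(1/3+lw)^{-2}$, which has a pole at $s_0$. We show that for most pairs nothing cancels it.

Firstly, $G_K(s_0)\ne0$. Otherwise $z=p^{-s_0}$ would be a root of the quartic $W_p\in\Z[z]$ for some $p$, and $z\overline z$ would have degree at most $16$ over $\Q$. But $z\overline z=p^{-(4l+1)/(3l)}$, and the exponent has exact denominator $l$. So this number has degree $l>16$.

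Secondly, suppose that another of the zeta functions in the two products vanishes at $s_0$. Then $\zeta$ has a zero
$$\rho'=\frac j3+\frac ml\Big(\rho-\frac13\Big),\qquad 6\re(\rho')=2j+\frac ml,$$
where $m$ is a positive integer and either
$$j=1,\ m\equiv2\pmod3,\ m\ne l,\qquad\text{or}\qquad j=2,\ m\equiv1\pmod3.$$
Since $\re(\rho')<1$, we have $m<4l$ in the first case and $m<2l$ in the second. In both cases it follows that $l\nmid m$. So $l$ is the exact denominator of $6\re(\rho')$, and $(j,\rho')$ determines $l$, then $m$, and then $\rho$. As $0<\im(\rho')<8t_2X$, at most $O(X\log X)$ pairs are affected.

Finally, $I(s)E_1(s)\zeta(4s-2)$ is meromorphic and not identically zero on $\sigma>1/2$. It therefore has finitely many zeros with $2/3\le\sigma\le1$ and $t_1\le t\le t_2$, and these affect $O(1)$ pairs. For every remaining pair, $D$ and $ID$ have a pole at $s_0$ while $Z_2$ is holomorphic there. Letting $X\to\infty$ proves the lemma.
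\end{proof}

In particular, finitely many zeta factors cannot account for all the poles of $D(s)$ in $\sigma>2/3$. The half-plane stated in \cite[Lemma 3.8]{Lou10} is therefore too large. The theorems of that paper only use the lemma for $\sigma>5/6$, where it is valid.

\subsection{A Weighted Divisor Problem}
Fix a smooth function $\varpi\ge0$ with integral $1$ and support in $[-1,1]$, and put $\omega(s)=\int\varpi(v)e^{sv}\dd v$. Then $\omega$ and its derivatives decay rapidly in vertical strips. Let $A(B)\ll B^{1+\ve}$ be non-decreasing and zero for $B<1$, and let $\mathcal A(s)=s\int_1^\infty A(u)u^{-s-1}\dd u$. For $Y\ge1$ we define
\begin{equation}\label{smooth}
A^Y(x)=\int A(xe^{v/Y})\varpi(v)\dd v=\frac1{2\pi i}\int_{(2)}\mathcal A(s)\omega(s/Y)x^s\frac{\mathrm{d}s}s.
\end{equation}
By monotonicity,
\begin{equation}\label{sandwich}
A^Y(Be^{-1/Y})\le A(B)\le A^Y(Be^{1/Y}).
\end{equation}
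The choice $\mathcal A=E_1$ corresponds to
$$M(B)=\sum_{n_1^4n_2^3n_3^3n_4^2\le B}n_1^3n_2^2n_3^2n_4.$$

\begin{lem}\label{lem:M}
For all $B>0$ we have
$$M(B)=\Res_{s=1}\frac{E_1(s)B^s}s+O(B^{11/13+\ve}).$$
\end{lem}
\begin{proof}
The residue is $B$ times a polynomial in $\log B$, so we may assume that $B$ is large. Fix a small $\ve>0$, and let $Y=B^{2/13}$ and $x=Be^{\pm1/Y}$. By \eqref{sandwich} it suffices to estimate $M^Y(x)$.

Move the contour in \eqref{smooth} to $\sigma=4/5$. The residue at $s=1$ differs from the required main term by $O(B^{1+\ve}/Y)$, which is acceptable. We apply a smooth dyadic partition of unity to the remaining integral. The part with $|t|\ll B^{1/100}$ is $O(B^{5/6})$, since $E_1(4/5+it)\ll1+t^2$ by the convexity bound. The part with $|t|\gg Y^{1+\ve}$ is $O(1)$. By symmetry, it remains to show that
\begin{equation}\label{goal}
\frac{x^{4/5}}T\int\Omega(t/T)E_1(\tfrac45+it)x^{it}\dd t\ll B^{11/13+O(\ve)}
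\end{equation}
for any weight $\Omega$ and $B^{1/100}\le T\le Y^{1+\ve}$.

Put $(k_1,k_2,k_3,k_4)=(4,3,3,2)$, so that $E_1(4/5+it)=\prod_j\zeta(1-k_j/5+ik_jt)$. Apply Lemma~\ref{lem:AFE} to each factor. Let $L_j,N_j$ be the resulting parameters, let $\mathcal D$ be the set of $j$ for which the sum has the form \eqref{dual}, and put $\Pi=N_1N_2N_3N_4$. At the cost of a factor $T^{4\ve}$, we must bound
\begin{equation}\label{piece}
x^{4/5}(N_1^4N_2^3N_3^3N_4^2)^{1/5}\Pi^{-1/2}|J|,
\end{equation}
where, with a new weight $\Omega$,
$$J=\frac1T\int\Omega(t/T)x^{it}\prod_{j\notin\mathcal D}\sum_{n\sim L_j}\frac{a_{j,n}}{L_j^{1/2}}n^{-ik_jt}\prod_{j\in\mathcal D}\sum_{n\sim L_j}\frac{a_{j,n}}{L_j^{1/2}}\Big(\frac{2\pi en}{k_jt}\Big)^{ik_jt}\dd t.$$
When the sums are multiplied out, the phase of each term has derivative $\log(x/\prod N_j^{k_j})+O(1)$, and its $m$th derivative is $O(T^{1-m})$ for $m\ge2$. Repeated integration by parts shows that $J$ is negligible unless
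\begin{equation}\label{size}
x\asymp N_1^4N_2^3N_3^3N_4^2=\Pi^3N_1/N_4.
\end{equation}
We assume this, so that \eqref{piece} is $O(x\Pi^{-1/2}|J|)$.

Since $L_j^2\le T^{1+2\ve}$, H\"older's inequality and the mean value theorem for Dirichlet polynomials, applied to the squares of the four sums, give $J\ll T^{O(\ve)}$. This is enough if $\Pi\ge Y^{2-\ve}$, because $x/Y\asymp B^{11/13}$.

So suppose that $\Pi<Y^{2-\ve}$. As $x\asymp Y^{13/2}$, relation \eqref{size} gives $N_1/N_4\gg Y^{1/2+3\ve}$. Hence $N_1\ge N_1/N_4>T^{1/2+\ve}$ for large $B$, which forces $1\in\mathcal D$. We have $L_4\le T^{2\ve}N_4$ whether or not $4\in\mathcal D$, and so
\begin{equation}\label{L1L4}
L_1L_4\le T^{1+2\ve}N_4/N_1\le T^{1/2+\ve}.
\end{equation}
Let $r=\sum_{j\in\mathcal D}k_j\ge4$. Put $\theta_j=k_j/r$ for $j\in\mathcal D$ and $\theta_j=-k_j/r$ otherwise, and note that $\theta_2\ne1$. The oscillating factor attached to $(n_1,\dots,n_4)$ in $J$ is $(eTy/t)^{irt}$, where
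$$y=y_0\prod_j(n_j/L_j)^{\theta_j}$$
and $y_0\asymp1$ by \eqref{size}. We apply \eqref{phase}. By Mellin inversion $\Omega^*(y)=\int\widetilde\Omega(v)y^{iv}\dd v$ with $\int|\widetilde\Omega|\ll1$, and $y^{iv}$ can be absorbed into the coefficients. In view of \eqref{L1L4}, Lemma~\ref{lem:quad} applies with $\lambda=rTy_0$. Using $L_3\le T^{1/2+\ve}$, \eqref{L1L4} and \eqref{size}, we obtain
$$J\ll T^{-1/4+O(\ve)}(L_1L_3L_4)^{1/4}\ll T^{1/8+O(\ve)}\Big(\frac{N_4}{N_1}\Big)^{1/4}\ll Y^{1/8+O(\ve)}\Big(\frac{\Pi^3}x\Big)^{1/4}.$$
Therefore \eqref{piece} is
$$\ll x^{3/4}\Pi^{1/4}Y^{1/8+O(\ve)}\ll B^{3/4}Y^{5/8+O(\ve)}=B^{11/13+O(\ve)}.$$
This proves \eqref{goal}.
\end{proof}

\subsection{The Asymptotic Formula}
We can now deduce Theorem~\ref{thm:asym}. Write $D(s)/E_1(s)=\sum_m\beta(m)m^{-s}$. The function which corresponds to $\mathcal A=ID$ is
$$N_0(B)=\sum_{m\ge1}\beta(m)\int_{\R^2}M\Big(\frac B{m\,h(x,y)}\Big)\dd x\dd y.$$
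As $11/13>5/6$, both $\sum|\beta(m)|m^{-11/13}$ and $I(11/13)$ are finite. We insert Lemma~\ref{lem:M}, writing its residue as an integral over a small circle. This gives
$$N_0(B)=\Res_{s=1}\frac{I(s)D(s)B^s}s+O(B^{11/13+\ve}).$$

Now take $Y=B^{1/6}$ and $x=Be^{\pm1/Y}$. The difference $N_{U,H}^Y(x)-N_0^Y(x)$ is the contour integral in \eqref{smooth} with $\mathcal A=Z_2$. Move its contour to $\sigma=3/4+\ve$, crossing only $s=1$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:K}, the new integral is
$$\ll B^{3/4+\ve}\Big(\int_\R\big(1+|\zeta(2s-1)|^2\big)|\omega(s/Y)|^2\dd t\Big)^{1/2}\ll B^{3/4+\ve}Y^{1/2}=B^{5/6+\ve}.$$
Smoothing changes the main terms by $O(B^{1+\ve}/Y)$, which is of the same size. So \eqref{sandwich} yields
\begin{equation}\label{final}
N_{U,H}(B)=\Res_{s=1}\frac{Z_{U,H}(s)B^s}s+O(B^{11/13+\ve}).
\end{equation}
We have $(s-1)^4E_1(s)\to1/72$ as $s\to1$. By \eqref{Dp}, the residue is therefore $B$ times a cubic polynomial in $\log B$ with leading coefficient
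$$\frac{I(1)}{432}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big).$$
This is $c_{\widetilde S,H}$ by \cite[Sec.~2.2]{Lou10}, and Theorem~\ref{thm:asym} is proved.

\subsection{The Mean Square of the Error Term}
It remains to prove Theorem~\ref{thm:mean}. Let $\widehat R(s)$ be $Z_{U,H}(s)/s$ minus its principal part at $s=1$. That principal part is $O(1/|t|)$ for $|t|\ge1$. By \eqref{def:R} and \eqref{final},
\begin{equation}\label{Rhat}
\widehat R(s)=\int_1^\infty R(B)B^{-s-1}\dd B\qquad(\sigma>1).
\end{equation}

We begin with the upper bound. Fix $\sigma_0\in(\theta,1)$. On $\sigma\ge\sigma_0$ the function $\widehat R$ is holomorphic, and $1/\zeta(6s-4)\ll(1+|t|)^\ve$ by Littlewood's argument \cite[Sec.~14.2]{Tit86}, since $6\sigma_0-4>\Theta$. So Lemma~\ref{lem:euler} gives $I(s)D(s)\ll|t|^\ve|E_1(s)|$ for $|t|\ge1$. Now apply the convexity theorem for mean values \cite[Sec.~7.8]{Tit86} between the lines $\sigma=4/5$ and $\sigma=2$, using Lemma~\ref{lem:zeta}(c). It gives $\delta>0$ such that
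$$\int_T^{2T}|E_1(s)|^2\dd t\ll T^{2-\delta}\qquad(\sigma\ge\sigma_0).$$
Together with Lemma~\ref{lem:K}, this shows that $\int_\R|\widehat R(s)|^2\dd t$ is bounded for $\sigma\ge\sigma_0$. By the Paley--Wiener theorem and \eqref{Rhat}, the integral $\int_1^\infty R(B)^2B^{-2\sigma_0-1}\dd B$ converges. Hence $\int_1^XR(B)^2\dd B\ll X^{1+2\sigma_0}$, as required.

For the lower bound, suppose that $\int_1^XR(B)^2\dd B=o(X^{13/5})$. Then \eqref{Rhat} holds for $\sigma>4/5$. Let $\sigma=4/5+\eta$ with $0<\eta\le1/100$. By Plancherel's theorem and integration by parts,
$$\int_\R|\widehat R(s)|^2\dd t=2\pi\int_1^\infty R(B)^2B^{-13/5-2\eta}\dd B=o(1/\eta)\qquad(\eta\to0).$$
Lemmas \ref{lem:K} and \ref{lem:real}(d) then give, for a suitable constant $T_0$,
\begin{equation}\label{contra}
\int_{T_0}^\infty|D(s)|^2\frac{\mathrm{d}t}{t^2}=o(1/\eta).
\end{equation}
On the other hand, by Lemma~\ref{lem:euler} and \eqref{FE} there is a constant $p_0$ such that $|D(s)|\asymp t^{1/2-10\eta}|D^*(s)|$ for $t\ge1$, uniformly in $\eta$, where
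$$D^*(s)=\frac{\zeta(4-4s)\zeta(3-3s)^2\zeta(2s-1)}{\zeta(6s-4)\zeta(5s-3)^2}\prod_{p\le p_0}W_p(p^{-s}).$$
All the arguments of $\zeta$ here have real part at least $11/20$, so Lemma~\ref{lem:zeta}(b) applies to them. The function $\log|W_p(p^{-s})|$ is periodic in $t$ and bounded above. Its mean is non-negative by Jensen's formula, because $W_p(0)=1$. It follows that $\int_T^{2T}\log|D^*(s)|\dd t\ge-CT$ for an absolute constant $C$. Jensen's inequality now gives $\int_T^{2T}|D^*(s)|^2\dd t\gg T$. Therefore
$$\int_{T_0}^\infty|D(s)|^2\frac{\mathrm{d}t}{t^2}\gg\sum_{j\ge0}(2^jT_0)^{-20\eta}\gg\frac1\eta.$$
This contradicts \eqref{contra} and completes the proof of Theorem~\ref{thm:mean}.

\end{document}
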